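\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\iK}{\mathsf{iK4}}
\newcommand{\iGLC}{\mathsf{iGLC}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\iH}{\mathsf{iH}^*_\sigma}
\newcommand{\NNIL}{\mathsf{NNIL}}
\newcommand{\TNNIL}{\mathsf{TNNIL}}
\newcommand{\PLS}{\mathcal{PL}_\sigma}
\newcommand{\N}{\mathcal{N}}
\newcommand{\brt}{\mathrel{\blacktriangleright^{*}}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\Prv}[1]{\mathsf{Pr}_{\HA^*}(\ulcorner #1\urcorner)}

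\begin{document}
\title{The $\Sigma_1$-Provability Logic of $\HA^*$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ardeshir and Mojtahedi showed that the $\Sigma_1$-provability logic of $\HA^*$, the self-completion of Heyting Arithmetic, is the decidable modal theory $\iH$. We give a short, self-contained proof. It uses neither the $\Sigma_1$-provability logic of $\HA$, nor first-order Kripke models, nor slow provability, and it replaces the $\NNIL$-algorithm by one induction on sets of subformulas.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper gives a new proof of the main theorem of \cite{AM19}. The theorem concerns Visser's theory $\HA^*$ \cite{Visser82}, an extension of Heyting Arithmetic $\HA$ which proves the \emph{completeness principle}
\[\varphi\to\Prv{\varphi}\]
for all sentences $\varphi$. Read $\Box$ as provability in $\HA^*$, and read propositional variables as $\Sigma_1$-sentences. The modal propositions that $\HA^*$ proves under all such readings form its \emph{$\Sigma_1$-provability logic} $\PLS(\HA^*)$. The modal theory $\iH$ is recalled in Definition~\ref{def-iH}.

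\medskip
\noindent\textbf{Theorem.} (Ardeshir--Mojtahedi) \emph{$\PLS(\HA^*)=\iH$, and this logic is decidable.}
\medskip

\noindent The earlier work closest to ours is the following.
\begin{itemize}
\item Solovay 1976 determined the provability logic of Peano Arithmetic $\PA$, by means of a self-referential function that climbs a finite Kripke model \cite{Solovay}.
\item Visser 2002 studied $\Sigma_1$-preservativity over $\HA$, and gave the $\NNIL$-algorithm, which removes implications nested to the left \cite{Visser02}.
\item Ardeshir and Mojtahedi 2018 determined the $\Sigma_1$-provability logic of $\HA$ \cite{AM18}. They turn a finite modal model into a first-order Kripke model of $\HA$, using a Solovay function, interpretability and a refinement of Leivant's principle.
\item Visser and Zoethout 2019 reproved that result, using a slow provability predicate and an auxiliary theory that proves its own slow completeness \cite{VZ}. Sierra Miranda \cite{Sierra} studies this method for fragments of $\HA$, with a construction of slow predicates due to Visser.
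\item Mojtahedi studied reductions between these logics \cite{Hard}. His work on the full provability logic of $\HA$ takes the $\Sigma_1$-case as an input \cite{PLHA}.
\end{itemize}

The completeness proof in \cite{AM19} has two large parts. One is the main arithmetical theorem of \cite{AM18}, for which \cite{VZ} offers a substitute. The other is an analysis of the modal $\NNIL$-algorithm on box-translated propositions. We replace both.

For the first part, we compare a proposition with its Solovay sentence by \emph{preservativity} (Lemma~\ref{lem-truth}). The induction steps of this comparison are closure rules that are needed for soundness anyway. What is left is to treat an implication between two Solovay sentences, and a function with a single rule of motion does this. Thus no model or auxiliary theory of arithmetic has to be built. For the second part, we observe that a prime set of subformulas is equivalent to its atomic and boxed members together with \emph{one} implication. The required normal form then follows by a downward induction on sets of subformulas (Theorem~\ref{thm-reducible}). The box translation of modal propositions is never used.

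Several ingredients are borrowed. The soundness proof is the argument of de Jongh and Visser \cite{Visser02}, adapted to $\HA^*$ and included for completeness. The normal forms, and the plan of refuting them in finite models of $\iGLC$, come from \cite{Visser02,AM18}. Our Solovay function is that of \cite{AM18} without its comparison of ranks and its auxiliary formulas. It descends from Berarducci's function for interpretability logic \cite{Berarducci}; see \cite{Zambella,Japaridze} for simplifications in that classical setting. Forms of Visser's rules with a single implication are known from the study of admissible rules, see e.g.\ \cite{Jerabek}. Apart from routine arithmetization and the decidability of intuitionistic propositional logic, we assume only Fact~\ref{facts}.

\section{Definitions, conventions and basic facts}
Modal propositions are built from variables and $\bot$ by $\wedge,\vee,\to,\Box$. We put $\top:=\bot\to\bot$ and $\boxdot A:=A\wedge\Box A$. An empty conjunction is $\top$ and an empty disjunction is $\bot$. A proposition is \emph{basic} if it is a variable, $\bot$, or of the form $\Box A$.

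\subsection{The modal theories}
$\IPC$ is intuitionistic propositional logic in this language, with boxed propositions treated as atoms. $\iK$ adds the axioms $\Box(A\to B)\to(\Box A\to\Box B)$ and $\Box A\to\Box\Box A$, and the necessitation rule. $\iGLC$ further adds L\"ob's axiom $\Box(\Box A\to A)\to\Box A$ and the axiom $\CP$: $A\to\Box A$.

Define $[B]E$ by recursion on $E$. It is $E$ if $E$ is basic, it is $B\to E$ if $E$ is an implication, and $[B]$ commutes with $\wedge$ and $\vee$.

\begin{definition}[\cite{AM19}]\label{def-iH}
Let $\brt$ be the least relation with the following properties.
\begin{itemize}
\item[A1.] $A\brt B$ whenever $\iK\vdash A\to B$.
\item[A2.] $A\brt B$ and $B\brt C$ imply $A\brt C$.
\item[A3.] $C\brt A$ and $C\brt B$ imply $C\brt A\wedge B$.
\item[A4.] $A\brt B$ implies $\Box A\brt\Box B$.
\item[B1.] $A\brt C$ and $B\brt C$ imply $A\vee B\brt C$.
\item[B2.] $(B\to C)\wedge\Box B\brt\bigvee_{E\in Z}[B]E$, where $B=\bigwedge_i(E_i\to F_i)$ and $Z$ consists of $C$ and the $E_i$.
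\item[B3.] $A\brt B$ implies $(P\to A)\brt(P\to B)$, for basic $P$.
\end{itemize}
The theory $\iH$ is $\iGLC$ plus all axioms $\Box A\to\Box B$ with $A\brt B$.
\end{definition}

The case $P=\bot$ of B3 is an instance of A1. Both $\iGLC$ and $\iH$ are closed under necessitation, by $\CP$, and hence under replacement of equivalents.

\subsection{$\HA$ and $\HA^*$}
The language of arithmetic is $\{0,\mathsf S,+,\cdot,<\}$, and $\HA$ has the usual quantifier-free axioms together with induction. Symbols for primitive recursive functions would make no difference, as they can be eliminated verifiably in $\HA$. The \emph{$\Sigma_1$-formulas} are built from $\Delta_0$-formulas by $\wedge,\vee,\exists$, and the letters $S,S'$ range over them.

Let $\HA_n$ be $\HA$ with induction restricted to formulas $\exists x\,\delta$ with $\delta\in\Delta_0$ and to formulas with G\"odel number at most $n$. In arithmetic, $\Box\varphi$ and $\Box_n\varphi$ are the $\Sigma_1$-formulas expressing provability in $\HA$ and in $\HA_n$. Free variables of $\varphi$ remain free in them, by substitution of numerals.

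The \emph{box translation} $\varphi^\Box$ fixes atomic formulas, commutes with $\wedge,\vee,\exists$, and satisfies
\[(\varphi\to\psi)^\Box:=\boxdot(\varphi^\Box\to\psi^\Box),\qquad(\forall x\,\varphi)^\Box:=\boxdot\forall x\,\varphi^\Box.\]
Then $\HA^*:=\{\varphi\mid\HA\vdash\varphi^\Box\}$.

\begin{fact}\label{facts}
The following hold. Moreover, $\HA$ verifies \textup{F1--F3}, with $n$, $S$ and $S'$ as variables.
\begin{itemize}
\item[\textup{F1.}] \textup{($\Sigma_1$-completeness)} $\HA\vdash S\to\Box_nS$.
\item[\textup{F2.}] \textup{(Reflection)} $\HA\vdash\Box_n\varphi\to\varphi$, for each sentence $\varphi$.
\item[\textup{F3.}] \textup{(Conservativity)} If $\PA\vdash S\to S'$, then $\HA\vdash S\to S'$.
\item[\textup{F4.}] $\HA\vdash S^\Box\lr S$, and $\HA\vdash\Prv{\varphi}\lr\Box\varphi^\Box$ for each sentence $\varphi$.
\end{itemize}
\end{fact}
For F1 and F2 see \cite{Troelstra} and \cite[Theorem 8.1]{Visser02}. F3 is given by a primitive recursive transformation of proofs \cite{Friedman}. For F4, whose second half formalizes the definition of $\HA^*$, see \cite{Visser82} or \cite[\S2.2]{VZ}.

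A \emph{$\Sigma_1$-substitution} $\sigma$ assigns $\Sigma_1$-sentences to the variables. Its extension $\sigma_{\HA^*}$ commutes with the non-modal connectives and reads $\Box$ as $\mathsf{Pr}_{\HA^*}$. By definition, $A\in\PLS(\HA^*)$ iff $\HA^*\vdash\sigma_{\HA^*}(A)$ for all such $\sigma$.

We shall work in $\HA$ throughout. Given $\sigma$, define the sentence $|A|$ by letting $|\cdot|$ commute with $\bot,\wedge,\vee$ and putting
\[|p|:=\sigma(p),\qquad|A\to B|:=\boxdot(|A|\to|B|),\qquad|\Box A|:=\Box|A|.\]
Note that $|P|$ is $\Sigma_1$ for basic $P$. Also, $\HA\vdash|A\to B|$ iff $\HA\vdash|A|\to|B|$.

\begin{lemma}\label{lem-bars}
\begin{enumerate}
\item $\HA^*\vdash\sigma_{\HA^*}(A)$ iff $\HA\vdash|A|$.
\item If $\iGLC\vdash A$, then $\HA\vdash|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By induction on $A$, $\HA\vdash(\sigma_{\HA^*}(A))^\Box\lr|A|$. The cases of variables and boxes use F4, and the others are immediate.

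2. By F1 and induction on $A$, $\HA\vdash|A|\to\Box|A|$. This gives $\CP$. It also shows that $|\cdot|$ preserves natural deduction in $\IPC$, since it supplies the boxed conjunct needed for $\to$-introduction. The other modal axioms follow from the derivability conditions and L\"ob's theorem for $\HA$.
\end{proof}

\section{Propositional modal logics}
Let $T$ be $\IPC$ or $\iGLC$, and let $\Phi$ be a finite set of propositions closed under subformulas. Call $\Gamma\subseteq\Phi$ \emph{$T$-prime} if
\[T\nvdash\textstyle\bigwedge\Gamma\to\bigvee(\Phi\setminus\Gamma).\]
Such a $\Gamma$ contains every member of $\Phi$ that follows from it in $T$. It omits $\bot$, and it contains a disjunct of each of its disjunctions.

\subsection{Kripke models}
A \emph{model} is a finite nonempty poset $(W,\preccurlyeq)$, with a monotone valuation and a relation ${\sqsubset}\subseteq{\prec}$ such that
\begin{equation}\label{eq-frame}
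u\preccurlyeq w\sqsubset v\preccurlyeq z\quad\text{implies}\quad u\sqsubset z.
\end{equation}
For up-sets $U,V\subseteq W$, define the up-sets
\begin{align*}
U\Rightarrow V&:=\{w\in W\mid\text{every }v\succcurlyeq w\text{ in }U\text{ is in }V\},\\
\Box U&:=\{w\in W\mid\text{every }v\sqsupset w\text{ is in }U\}.
\end{align*}
The truth set $\val A$ is obtained by reading $\bot,\wedge,\vee,\to,\Box$ as $\emptyset,\cap,\cup,\Rightarrow,\Box$. The next lemma and its proof are standard; see \cite{AM18,VZ}.

\begin{lemma}\label{lem-kripke}
$\iGLC\vdash A$ iff $\val A=W$ in all models. Hence $\iGLC$ is decidable.
\end{lemma}
\begin{proof}
Soundness is routine. For the converse, let $\Phi$ be the set of subformulas of $A$, and let $W$ be the set of its $\iGLC$-prime subsets, ordered by inclusion. Put $\val p:=\{w\mid p\in w\}$. Let $w\sqsubset v$ iff $w\subsetneq v$ and $F\in v$ for all $\Box F\in w$. Then \eqref{eq-frame} holds.

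If $\Gamma\cup\{E\}\subseteq\Phi$ and $\iGLC\nvdash\bigwedge\Gamma\to E$, then some $v\in W$ includes $\Gamma$ and omits $E$. Indeed, by cut, each member of $\Phi$ in turn can be added to one side of the implication while keeping it unprovable.

By induction, $\val E=\{w\mid E\in w\}$ for $E\in\Phi$. The only step that is not as in $\IPC$ concerns $\Box E\in\Phi\setminus w$. Let $\Gamma:=w\cup\{F\mid\Box F\in w\}$. By $\CP$, $w$ implies $\Box\bigwedge\Gamma$. If $\bigwedge\Gamma\wedge\Box E\to E$ were provable, then $w$ would imply $\Box E$ by L\"ob's axiom. So some $v\in W$ includes $\Gamma\cup\{\Box E\}$ and omits $E$, and $w\sqsubset v$, as required.

Finally, if $\iGLC\nvdash A$, then some member of $W$ omits $A$.
\end{proof}

\subsection{Normal forms}
Let $\N$ be the least class that contains the variables and $\bot$, is closed under $\wedge,\vee,\Box$, and contains $P\to M$ whenever $P,M\in\N$ and $P$ is basic. Up to equivalence, this is the class $\TNNIL$ of \cite{AM18}. In this subsection, $\vdash$ without further indication refers to $\iH$.

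\begin{definition}
$A$ is \emph{reducible} if there are $A'$ and $N\in\N$ with
\[A\brt A',\qquad\vdash A'\to A,\qquad\vdash A'\lr N.\]
We call $N$ a \emph{normal form} of $A$.
\end{definition}
Since $\Box A\to\Box A'$ is then an axiom, a normal form $N$ of $A$ satisfies
\begin{equation}\label{eq-nf}
\vdash N\to A\qquad\text{and}\qquad\vdash\Box A\lr\Box N.
\end{equation}

\begin{lemma}\label{lem-closure}
\begin{enumerate}
\item If $A\brt B$, $\vdash B\to A$ and $B$ is reducible, then so is $A$. In particular, reducibility is invariant under $\IPC$-equivalence.
\item The reducible propositions include $\N$ and are closed under $\wedge,\vee,\Box$.
\item Let $P$ be a variable, $\bot$, or $\Box B$ with $B$ reducible. If $A$ is reducible, then so is $P\to A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows from A1 and A2. In item 2, use $A'\wedge B'$ and $A'\vee B'$, by A1--A3 and B1. For $\Box A$ use $\Box A$ itself, by \eqref{eq-nf}. In item 3, use $P\to A'$, by B3; here $P$ is equivalent to a basic member of $\N$, again by \eqref{eq-nf}.
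\end{proof}

The next lemma describes a prime set by its basic members and one implication.

\begin{lemma}\label{lem-prime}
Let $\Gamma\subseteq\Phi$ be $\IPC$-prime, and let $K$ be the conjunction of its basic members. Let $Y$ consist of those members of $\Phi\setminus\Gamma$ that are either basic or implications with antecedent outside $\Gamma$. Put
\[G:=\textstyle\bigwedge\Gamma,\qquad D:=\bigvee Y,\qquad B:=D\to G.\]
Then, in $\IPC$, $K\wedge B$ implies $E$ for each $E\in\Gamma$, and implies $E\to D$ for each $E\in\Phi\setminus\Gamma$. In particular, $\IPC\vdash K\wedge B\lr G$.
\end{lemma}
\begin{proof}
Assume $K\wedge B$ and use induction on $E$. The basic case holds by definition, and the cases of $\wedge$ and $\vee$ follow from primeness. Let $E=E_1\to E_2$.

Suppose $E\in\Gamma$. If $E_1\in\Gamma$, then $E_2\in\Gamma$, so by induction we have $E_2$ and hence $E$. If $E_1\notin\Gamma$, then by induction we have $E_1\to D$. Together with $D\to G$ and $G\to E$ this gives $E_1\to E$, that is, $E$.

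Suppose $E\notin\Gamma$. Then $E_2\notin\Gamma$. If $E_1\notin\Gamma$, then $E$ is a disjunct of $D$. If $E_1\in\Gamma$, then by induction we have $E_1$ and $E_2\to D$, and hence $E\to D$.
\end{proof}

\begin{theorem}\label{thm-reducible}
Every proposition $A$ is reducible, and a normal form can be computed from $A$.
\end{theorem}
\begin{proof}
Use induction on $A$. By Lemma~\ref{lem-closure} we may assume that $A=A_1\to A_2$. Let $\Phi$ be the set of proper subformulas of $A$, all of which are reducible. We prove by downward induction on $\Gamma\subseteq\Phi$ that
\[\textstyle\bigwedge\Gamma\to C\ \text{ is reducible for every }C\in\Phi.\]
The case $\Gamma=\{A_1\}$, $C=A_2$ gives the theorem.

Write $G:=\bigwedge\Gamma$. If $C\in\Gamma$, then $G\to C$ is $\IPC$-equivalent to $\top\in\N$. So let $C\notin\Gamma$. By the hypothesis on larger sets,
\[H:=\bigwedge_{E\in\Phi\setminus\Gamma}(G\wedge E\to C)\]
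is reducible. Clearly $G\to C$ implies $H$ in $\IPC$. If $\Gamma$ is not $\IPC$-prime, the converse holds too, and we are done.

Otherwise take $K,Y,D,B$ from Lemma~\ref{lem-prime}, and put
\[J:=K\wedge\Box G\to[B]D.\]
By items 1 and 2 of Lemma~\ref{lem-closure} and A3, it suffices to check three things.

\emph{First, $(G\to C)\brt J$.} By Lemma~\ref{lem-prime}, $K\wedge B$ implies $G$ and $C\to D$. Also $\iK\vdash\Box G\to\Box B$. Hence
\[\iK\vdash(G\to C)\to\bigl(K\wedge\Box G\to(B\to D)\wedge\Box B\bigr).\]
As $B$ is a single implication with antecedent $D$, B2 gives $(B\to D)\wedge\Box B\brt[B]D$. Apply B3 to $\Box G$ and to each conjunct of $K$, and conclude by A1 and A2.

\emph{Second, $\vdash H\wedge J\to(G\to C)$.} Assume $H$, $J$ and $G$. We get $K$ and $B$, and also $\Box G$ by $\CP$. So we get $[B]D$, which with $B$ gives $D$. Since $Y\subseteq\Phi\setminus\Gamma$, $H$ now gives $C$.

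\emph{Third, $J$ is reducible.} Under the assumption $K$, the propositions $B$ and $G$ are $\IPC$-equivalent. So $J$ is $\IPC$-equivalent to $K\wedge\Box G\to\bigvee_{E\in Y}E^\dagger$, where
\[E^\dagger:=E\ \text{ for basic }E,\qquad(E_1\to E_2)^\dagger:=G\wedge E_1\to E_2.\]
Each $E^\dagger$ is reducible, in the first case because $E\in\Phi$, and in the second because $E_1\notin\Gamma$. Moreover, $G$ is reducible, and so is every $F$ such that $\Box F$ is a conjunct of $K$. Lemma~\ref{lem-closure} now shows that $J$ is reducible.

The construction is effective, because $\IPC$-primeness is decidable.
\end{proof}

\section{The $\Sigma_1$-Provability Logic of $\HA^*$}
For arithmetical sentences $\varphi$ and $\psi$, the \emph{preservativity} statement $\varphi\rhd\psi$ \cite{Visser02} is the formalization of
\begin{center}
for every $\Sigma_1$-sentence $S$, if $\HA\vdash S\to\varphi$ then $\HA\vdash S\to\psi$.
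\end{center}

\subsection{The Soundness Theorem}
We use de Jongh's translation. Fix a number $n$ and a sentence $\chi$, and write $\triangle\varphi$ for $\Box_n(\chi\to\varphi)$. The translation $\varphi^\circ$ fixes atomic formulas, commutes with $\wedge,\vee,\exists$, and satisfies
\[(\varphi\to\psi)^\circ:=(\varphi^\circ\to\psi^\circ)\wedge\triangle(\varphi\to\psi),\qquad(\forall x\,\varphi)^\circ:=\forall x\,\varphi^\circ\wedge\triangle\forall x\,\varphi.\]

\begin{lemma}\label{lem-dj}
Verifiably in $\HA$, for all $n$ and $\chi$:
\begin{enumerate}
\item $\HA\vdash\varphi^\circ\to\triangle\varphi$, and $\HA\vdash S^\circ\lr S$;
\item if $\HA_n\vdash\varphi$, then $\HA\vdash\varphi^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Both claims are proved by induction on the formula. The first uses F1 for atoms and the closure of $\triangle$ under logical consequence. In the second, each added conjunct $\triangle\delta$ has $\delta\in\Delta_0$ and stands beside a conjunct equivalent to $\delta$, so it is redundant by F1.

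2. We show by induction on natural deductions that if $\varphi$ follows from a finite set $\Gamma$ in $\HA_n$, then $\varphi^\circ$ follows from $\Gamma^\circ$ in $\HA$. In any case $\Gamma^\circ$ yields $\triangle\bigwedge\Gamma$ by item 1, and hence yields $\triangle\varphi$. This supplies the extra conjunct in the introduction rules for $\to$ and $\forall$. It does the same for induction, taken as the rule
\[\psi(0),\ \forall x(\psi(x)\to\psi(\mathsf Sx))\ /\ \forall x\,\psi,\]
where the conjunct $\forall x\,\psi^\circ$ is obtained by induction on $\psi^\circ$. The quantifier-free axioms are covered by item 1. The remaining rules are preserved directly, since $\triangle$, and hence the translation, commutes with substitution of terms up to provable equivalence.

All these constructions of proofs are primitive recursive, and the argument formalizes in $\HA$.
\end{proof}

\begin{lemma}\label{lem-pres}
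For all sentences $\varphi,\psi,\xi$ and every $\Sigma_1$-sentence $S$, $\HA$ proves:
\begin{itemize}
\item[\textup{P1.}] $\Box(\varphi\to\psi)$ implies $\varphi\rhd\psi$; $\rhd$ is transitive; $\xi\rhd\varphi$ and $\xi\rhd\psi$ imply $\xi\rhd(\varphi\wedge\psi)$.
\item[\textup{P2.}] $\varphi\rhd\psi$ implies $\Box\varphi\to\Box\psi$.
\item[\textup{P3.}] $\varphi\rhd\psi$ implies $(S\to\varphi)\rhd(S\to\psi)$.
\item[\textup{P4.}] $\varphi\rhd\xi$ and $\psi\rhd\xi$ imply $(\varphi\vee\psi)\rhd\xi$.
\end{itemize}
\end{lemma}
\begin{proof}
P1--P3 are immediate, since the $\Sigma_1$-sentences include $0=0$ and are closed under $\wedge$. For P4, argue in $\HA$. Let $\HA_n\vdash S'\to\varphi\vee\psi$. Lemma~\ref{lem-dj} with $\chi=\top$ gives $\HA\vdash S'\to\triangle\varphi\vee\triangle\psi$. By F2, the $\Sigma_1$-sentences $\triangle\varphi$ and $\triangle\psi$ provably imply $\varphi$ and $\psi$, respectively. So by hypothesis each provably implies $\xi$, and $\HA\vdash S'\to\xi$.
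\end{proof}

\begin{lemma}\label{lem-brt}
If $A\brt B$, then $\HA\vdash|A|\rhd|B|$ for every $\Sigma_1$-substitution.
\end{lemma}
\begin{proof}
Use induction on the generation of $\brt$. A1--A3 follow from Lemma~\ref{lem-bars} and P1. A4 follows from P2 and P1, and B1 from P4. For B3, P3 gives $(|P|\to|A|)\rhd(|P|\to|B|)$. As in A4, the boxes of these two sentences are also related by $\rhd$, and P1 combines the two facts.

For B2, let $B=\bigwedge_i(E_i\to F_i)$, and put $\chi:=\bigwedge_i(|E_i|\to|F_i|)$. Then $\HA\vdash|B|\lr\boxdot\chi$, so $|(B\to C)\wedge\Box B|$ provably implies $\chi\to|C|$. Argue in $\HA$, and suppose that $\HA\vdash S\to|(B\to C)\wedge\Box B|$. Then $\HA_n\vdash S\to(\chi\to|C|)$ for some $n$. Lemma~\ref{lem-dj}, for this $n$ and $\chi$, gives
\[\HA\vdash S\to(\chi^\circ\to|C|^\circ).\]
Each $\triangle(|E_i|\to|F_i|)$ is provable, by the choice of $\chi$. So $\chi^\circ$ holds as soon as all the $|E_i|^\circ$ fail. Classical logic therefore gives
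\[\PA\vdash S\to\bigvee_{E\in Z}|E|^\circ.\]
Define $\Sigma_1$-sentences $E^\sharp$ as follows: $E^\sharp:=|E|$ for basic $E$, $E^\sharp:=\triangle|E|$ for an implication $E$, and $\sharp$ commutes with $\wedge$ and $\vee$. By Lemma~\ref{lem-dj}.1, $|E|^\circ$ provably implies $E^\sharp$. Hence $\HA\vdash S\to\bigvee_{E\in Z}E^\sharp$, by F3.

It remains to see that $\HA\vdash E^\sharp\to|[B]E|$, and only the case of an implication $E$ needs proof. By F2, $\Box_n(\chi\to|E|)$ implies $\boxdot(\chi\to|E|)$. Since $|B|$ provably implies $\chi$, this implies $\boxdot(|B|\to|E|)$, which is $|[B]E|$.
\end{proof}

\begin{theorem}[Soundness]\label{thm-sound}
If $\iH\vdash A$, then $\HA\vdash|A|$ for every $\Sigma_1$-substitution. Hence $\iH\subseteq\PLS(\HA^*)$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem-brt} and P2 give the axioms $\Box A\to\Box B$ with $A\brt B$. Modus ponens is preserved, and necessitation is redundant. The rest is Lemma~\ref{lem-bars}.
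\end{proof}

\subsection{The Completeness Theorem}
Fix a model with $W=\{1,\dots,k\}$. Adjoin a node $0$, with $0\prec w$ and $0\sqsubset w$ for all $w\in W$. This preserves \eqref{eq-frame}. The letters $U,V$ range over the up-sets of $W$, so they never contain $0$.

By the diagonal lemma, we define a primitive recursive function $h$ together with the $\Sigma_1$-sentences
\[\lambda_U:=\exists t\,(h(t)\in U).\]
Let $h(0):=0$. Let $h(t+1)$ be the numerically least $v\succ h(t)$ for which there are $n\le t$ and $U,V$ such that
\begin{equation}\label{eq-move}
h(n)\sqsubset v,\quad v\in U\setminus V,\quad\text{and }\lambda_U\to\lambda_V\text{ has an $\HA_n$-proof with code}\le t.
\end{equation}
If there is no such $v$, let $h(t+1):=h(t)$. Write $\theta$ for $\lambda_W$, which says that $h$ leaves $0$.

$\HA$ proves that $h$ is weakly $\preccurlyeq$-increasing. Hence it proves
\begin{equation}\label{eq-lattice}
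\neg\lambda_\emptyset,\qquad\lambda_{U\cap V}\lr\lambda_U\wedge\lambda_V,\qquad\lambda_{U\cup V}\lr\lambda_U\vee\lambda_V,
\end{equation}
and $\lambda_U\to\lambda_V$ whenever $U\subseteq V$. As $W$ is finite, $\PA$ proves that $h$ has a final value $\ell$, and that $\lambda_U$ holds iff $\ell\in U$.

\begin{lemma}\label{lem-h}
\begin{enumerate}
\item $\PA$ proves, for all $n$: if $\Box_n(\lambda_U\to\lambda_V)$, $\ell\prec v$, $h(n)\sqsubset v$ and $v\in U$, then $v\in V$.
\item Verifiably in $\HA$, for every $m$ we have $\PA\vdash\theta\to h(m)\sqsubset\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Otherwise $v$ satisfies \eqref{eq-move} for all large $t$, and $h$ moves on from $\ell$.

2. Given $m$, reason in $\PA$ and assume $\theta$. Then $h$ has moved to $\ell$, so there are $n,U,V$ with $h(n)\sqsubset\ell$, $\ell\in U\setminus V$ and $\Box_n(\lambda_U\to\lambda_V)$. But $\lambda_U\to\lambda_V$ is false. By F2 for $\HA_m$, applied to the finitely many sentences of this form, we must have $n>m$. Thus $h(m)\preccurlyeq h(n)\sqsubset\ell$, and \eqref{eq-frame} applies. This construction of a $\PA$-proof from $m$ is verifiable in $\HA$, because F2 is.
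\end{proof}

\begin{lemma}\label{lem-solovay}
\begin{enumerate}
\item $\HA\vdash\lambda_{\Box U}\lr\theta\wedge\Box\lambda_U$.
\item $\HA\vdash\bigl(\theta\wedge(\lambda_U\to\lambda_V)\bigr)\rhd\lambda_{U\Rightarrow V}$.
\item If $\HA\vdash\theta\to\lambda_U$, then $U=W$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Both sides are $\Sigma_1$, so by F3 we may argue in $\PA$. Suppose $h(m)=w\in\Box U$. Then $\theta$ holds, and $\PA$ proves both $\theta$ and $h(m)=w$. By Lemma~\ref{lem-h}.2, $\PA$ proves $w\sqsubset\ell$, and hence $\lambda_U$. By F3 we get $\Box\lambda_U$.

Conversely, suppose $\theta\wedge\Box\lambda_U$. Then $\ell\in W$, and $\Box_n(\lambda_W\to\lambda_U)$ for some $n$. If $\ell\sqsubset v$, then $\ell\prec v$ and $h(n)\sqsubset v$, so $v\in U$ by Lemma~\ref{lem-h}.1. Thus $\ell\in\Box U$.

2. Argue in $\HA$, and let $\HA_n\vdash S\to\theta\wedge(\lambda_U\to\lambda_V)$. By F3 it suffices to show that $\PA\vdash S\to\lambda_{U\Rightarrow V}$. So reason in $\PA$ and assume $S$. We have $\theta$ and $\lambda_U\to\lambda_V$. We also have $\Box_n(\lambda_U\to\lambda_V)$ by F1, and $h(n)\sqsubset\ell$ by Lemma~\ref{lem-h}.2.

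Let $v\succcurlyeq\ell$ be in $U$. If $v=\ell$, then $v\in V$ because $\lambda_U\to\lambda_V$. If $v\succ\ell$, then $h(n)\sqsubset v$ by \eqref{eq-frame}, and $v\in V$ by Lemma~\ref{lem-h}.1. Thus $\ell\in U\Rightarrow V$.

3. Work in the standard model, where the theorems of $\PA$ are true. If $\theta$ held, Lemma~\ref{lem-h}.2 would give $\ell\sqsubset\ell$ on taking $m$ large. So $h$ is constantly $0$. Now Lemma~\ref{lem-h}.1, applied to $\lambda_W\to\lambda_U$, shows that every $v\in W$ lies in $U$.
\end{proof}

Write $\lambda_A$ for $\lambda_{\val A}$. From now on, $|\cdot|$ refers to the $\Sigma_1$-substitution $\sigma(p):=\lambda_p$.

\begin{lemma}\label{lem-truth}
For every $N\in\N$, $\HA$ proves
\begin{enumerate}
\item $\lambda_N\to|N|$;
\item $(\theta\wedge|N|)\rhd\lambda_N$;
\item $\theta\wedge|N|\to\lambda_N$, provided $N$ is basic.
\end{enumerate}
\end{lemma}
\begin{proof}
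Use induction on $N$. For basic $N$, item 2 follows from item 3 by P1. If $N$ is a variable or $\bot$, then $|N|$ is equivalent to $\lambda_N$. The cases of $\wedge$ and $\vee$ follow from \eqref{eq-lattice}, P1 and P4.

Let $N=\Box M$. By Lemma~\ref{lem-solovay}.1, $\lambda_N$ implies $\Box\lambda_M$, and hence $\Box|M|$ by item 1 for $M$. Conversely, $\theta\wedge\Box|M|$ implies $\Box(\theta\wedge|M|)$, since $\theta$ is $\Sigma_1$. Item 2 for $M$ and P2 give $\Box\lambda_M$, and Lemma~\ref{lem-solovay}.1 gives $\lambda_N$.

Let $N=P\to M$ with $P$ basic. Assume $\lambda_N$ and $|P|$. Then $\theta$ holds, so $\lambda_P$ holds by item 3 for $P$. Since $\val N\cap\val P\subseteq\val M$, we get $\lambda_M$, and hence $|M|$. So $\HA\vdash\lambda_N\to(|P|\to|M|)$. As $\lambda_N$ implies $\Box\lambda_N$, item 1 follows. For item 2, $\HA$ proves
\begin{align*}
\theta\wedge|N|\ &\rhd\ \theta\wedge(\lambda_P\to\theta\wedge|M|)&&\text{by item 1 for $P$ and P1,}\\
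&\rhd\ \theta\wedge(\lambda_P\to\lambda_M)&&\text{by item 2 for $M$, P3 and P1,}\\
&\rhd\ \lambda_N&&\text{by Lemma~\ref{lem-solovay}.2.}\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Completeness]\label{thm-complete}
Let $N$ be a normal form of $A$. If $A\in\PLS(\HA^*)$, then $\iGLC\vdash N$ and $\iH\vdash A$. Hence $\PLS(\HA^*)=\iH$.
\end{theorem}
\begin{proof}
Take any model, and let $\sigma$ be its substitution as above. By Lemma~\ref{lem-bars}.1, $\HA\vdash|A|$. By \eqref{eq-nf} and Theorem~\ref{thm-sound}, $\HA\vdash\Box|A|\to\Box|N|$. The theorems of $\HA$ are true, so $\HA\vdash|N|$.

For the same reason $(\theta\wedge|N|)\rhd\lambda_N$ is true, by Lemma~\ref{lem-truth}. Applied to the $\Sigma_1$-sentence $\theta$, it gives $\HA\vdash\theta\to\lambda_N$. So $\val N=W$, by Lemma~\ref{lem-solovay}.3.

The model was arbitrary, so $\iGLC\vdash N$ by Lemma~\ref{lem-kripke}, and then $\iH\vdash A$ by \eqref{eq-nf}. The last assertion follows from Theorems~\ref{thm-reducible} and~\ref{thm-sound}.
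\end{proof}

\begin{corollary}
$\iH$ is decidable.
\end{corollary}
\begin{proof}
Compute a normal form $N$ of $A$. By \eqref{eq-nf} and Theorems~\ref{thm-sound} and~\ref{thm-complete}, $\iH\vdash A$ iff $\iGLC\vdash N$. The latter is decidable by Lemma~\ref{lem-kripke}.
\end{proof}

\begin{corollary}
The theory $\iH$ is unchanged if \textup{A4} is dropped and \textup{B2} is restricted to the instances
\[((D\to G)\to D)\wedge\Box(D\to G)\brt[D\to G]D.\]
\end{corollary}
\begin{proof}
The restricted theory is contained in $\iH$, so it is sound. The proof of Theorem~\ref{thm-reducible} uses only the restricted rules, so the proof of Theorem~\ref{thm-complete} applies to that theory too.
\end{proof}

\subsection*{Open problems}
Ardeshir and Mojtahedi \cite{AM19} also conjecture an axiomatization of the provability logic of $\HA^*$ for arbitrary substitutions. Our argument does not settle that conjecture. Theorem~\ref{thm-reducible} applies B2 and B3 with variables treated as basic, and our proof that this is sound depends on their being $\Sigma_1$. It would be interesting to know whether Lemma~\ref{lem-prime} has a counterpart suited to unrestricted variables.

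\end{document}
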